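# A short proof of the classification of affine vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Venugopalan and Woodward classified finite energy symplectic vortices on $\mathbb C$ with Kähler target by holomorphic data on a weighted projective line. We give a short, self-contained proof. The vortex is the time-one value of an ordinary differential equation in the complex gauge group, which one scalar barrier keeps under control. The converse follows from Cauchy's estimates. The proof also shows that convexity of the target and properness of the moment map are unnecessary, and that vortices extend smoothly over infinity.

## 1. The theorem

Let $K$ be a compact Lie group with complexification $G$, and fix an invariant inner product on $\mathfrak k$. Let $G$ act holomorphically on a Kähler manifold $(X,\omega,J)$. Suppose that $K$ preserves $\omega$ and has an equivariant moment map $\Phi:X\to\mathfrak k$, so that $d\langle\Phi,\xi\rangle=\omega(\xi_X,\cdot)$. Put $Z=\Phi^{-1}(0)$ and $X^{ss}=GZ$. Our only further hypothesis is:

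> The stabilizer in $G$ of every point of $X^{ss}$ is finite, of order dividing $n$.

A *pair* $(A,u)$ consists of a connection on a principal $K$-bundle $P$ and a section of $P\times_KX$ with $\bar\partial_Au=0$. Pairs are smooth unless we say otherwise. A pair on the Euclidean plane $\mathbb C$ is a *vortex* if
$$V(A,u):=*F_A+\Phi(u)=0.$$
We call a vortex *finite* if its energy $\int_{\mathbb C}(|F_A|^2+|d_Au|^2+|\Phi(u)|^2)$ is finite and its image is bounded. The latter means that, in a trivialization of $P$, the map $u$ takes values in a compact set.

The orbifold $\mathbb P(1,n)=\mathbb C\cup\{\infty\}$ has coordinate $z$ on $\mathbb C$ and uniformizing coordinate $w$ at $\infty$, with $z=w^{-n}$. Objects near $\infty$ are $\mathbb Z_n$-equivariant objects on a $w$-disc. A *stable map* $(E,u)$ is a holomorphic principal $G$-bundle $E\to\mathbb P(1,n)$ with a holomorphic section $u$ of $E\times_GX$ such that $u(\infty)\in X^{ss}$. A *reduction*, that is, a section of $E/K$, turns $(E,u)$ into a pair by means of the Chern connection.

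**Theorem 1.**

1. *Every stable map has exactly one reduction over $\mathbb C$ whose pair is a finite vortex.*
2. *This reduction extends smoothly over $\mathbb P(1,n)$.*
3. *The resulting map from isomorphism classes of stable maps to gauge equivalence classes of finite vortices is a bijection.*

This contains [VW, Theorem 1.1]. We also obtain its analytic form, [VW, Theorem 3.1]. Call a pair or complex gauge transformation on $\mathbb P(1,n)$ *$p$-bounded* if it is smooth on $\mathbb C$ and, near $w=0$, of class $L^p\times W^{1,p}$ or $W^{1,p}$ respectively.

**Corollary 2.** *Let $2<p<\infty$.*

1. *Let $(A,u)$ be a pair on $\mathbb P(1,n)$ with $u(\infty)\in X^{ss}$. There is a $p$-bounded, indeed smooth, complex gauge transformation $g$ such that $g(A,u)|_{\mathbb C}$ is a finite vortex. It is unique up to left multiplication by a $p$-bounded unitary gauge transformation.*
2. *Every finite vortex $(A,u)$ extends to a $p$-bounded pair on a $K$-bundle over $\mathbb P(1,n)$, and this bundle is unique up to isomorphism. Some $p$-bounded $g$ makes $g(A,u)$ smooth, and this smooth pair is unique up to smooth complex gauge transformations.*

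Uniqueness is understood among finite vortices, as in [VW, Theorem 3.1], and some such restriction is necessary. For $K=U(1)$, $X=\mathbb C$ and $u\equiv1$, the equation for the reduction is $\Delta\psi=e^\psi-1$. Besides $\psi=0$, it has entire radial solutions with $\psi(0)<0$, whose energy is infinite.

### Previous work

Taubes [T, JT] treated $K=U(1)$, $X=\mathbb C$, and Xu [X] treated $K=U(1)$, $X=\mathbb C^m$. The general theorem is due to Venugopalan and Woodward [VW], and theirs is the only general proof I know. They assume that $X$ is compact, or equivariantly convex with $\Phi$ proper. They obtain $W^{1,p}$ regularity at infinity for $2<p<2+2/n$.

Their existence proof runs the heat flow of [V] for a sequence of metrics on a ramified cover. It takes a limit by Uhlenbeck and Gromov compactness, and then shows that there is no bubbling and that the limit lies in the original complex orbit. Their converse and uniqueness proofs rest on Ziltener's decay theorem [Z], extended to orbifold quotients; see also [CWW]. That theorem bounds the energy density by $O(|z|^{-2-2/n+\varepsilon})$.

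### What is new

The proof below uses no heat flow, exhaustion, gauge-theoretic compactness theorem, decay theorem, or earlier Hitchin–Kobayashi correspondence. Its analytic inputs are Sobolev inequalities, linear theory for the Euclidean Laplacian, the Picard–Lindelöf theorem, and complex analysis in one variable.

The result is also stronger. No compactness, convexity or properness is assumed, and the extension is $C^\infty$. Since $|dw/dz|=n^{-1}|z|^{-1-1/n}$, smoothness gives, for every finite vortex,
$$|d_Au|=O(|z|^{-1-1/n}),\qquad |F_A|=|\Phi(u)|=O(|z|^{-2-2/n}).\tag{1}$$

Several ingredients are known ideas. Lemma 3 is standard Kempf–Ness theory [K]. Inequality (5) is a form of the Donaldson–Simpson inequality [D, S], and combining such an inequality with a scalar barrier goes back at least to [NR]. The differential equation is the classical continuous Newton method. Gauge-invariant estimates via Kato's inequality are as in [JT], and the rescaling in Lemma 4 is the Heinz trick [MS, §4.3]. We prove what we use from these sources.

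## 2. Preliminaries

Embed $K\subset SU(\ell)$, so that $G\subset SL_\ell(\mathbb C)$ is closed in the space of matrices. In a trivialization write $A=d+a$ and $d_Au=du+a_X(u)$. A complex gauge transformation $g$ acts on pairs by $u\mapsto gu$ and the usual formulas
$$g(a)^{0,1}=ga^{0,1}g^{-1}-\bar\partial g\,g^{-1},\qquad g^{-1}F_{gA}\,g=F_A+\bar\partial_A(h^{-1}\partial_Ah),\quad h=g^*g.\tag{2}$$
Since $G=K\exp(i\mathfrak k)$, changing the reduction amounts to acting by $e^{i\xi}$ for a unique section $\xi$ of the adjoint bundle.

Define a symmetric endomorphism $M(x)$ of $\mathfrak k$ by
$$M(x)\eta=d\Phi(J\eta_X(x)),\qquad\text{so that}\qquad\langle M(x)\eta,\eta\rangle=|\eta_X(x)|^2.$$
It is $K$-equivariant, nonnegative on $X$, and positive definite on $X^{ss}$.

Suppose that $\dot g=i\eta g$, with $\eta$ taking values in $\mathfrak k$. By (2), the pair $(A,u)=g(A_0,u_0)$ satisfies
$$\dot A=-*d_A\eta,\qquad\dot u=J\eta_X(u),\qquad\dot V=\mathcal L_{A,u}\eta:=-\Delta_A\eta+M(u)\eta,\tag{3}$$
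where $\Delta_A=-d_A^*d_A$. In particular, with $(A_s,u_s)=e^{is\xi}(A,u)$,
$$V(e^{i\xi}(A,u))-V(A,u)=\int_0^1\bigl(-\Delta_{A_s}\xi+M(u_s)\xi\bigr)\,ds.\tag{4}$$

Every unitary connection $B$ satisfies Kato's inequality $|d|\xi||\le|d_B\xi|$. Hence, where $\xi\ne0$,
$$|\xi|\Delta|\xi|=\langle\Delta_B\xi,\xi\rangle+|d_B\xi|^2-|d|\xi||^2\ge\langle\Delta_B\xi,\xi\rangle.$$
Pairing (4) with $\xi$ gives, on $\{\xi\neq0\}$,
$$\Delta|\xi|\ \ge\ \frac1{|\xi|}\int_0^1\langle M(e^{is\xi}u)\xi,\xi\rangle\,ds-|V(A,u)|-|V(e^{i\xi}(A,u))|.\tag{5}$$

At $x\in Z$, invertibility of $M(x)$ shows that $d\Phi$ is onto. Thus $Z$ is a manifold, and there are orthogonal decompositions
$$T_xX=T_xZ\oplus J(\mathfrak k\cdot x),\qquad T_xZ=\mathfrak k\cdot x\oplus\mathcal H_x,$$
where $\mathcal H_x=(\mathfrak g\cdot x)^\perp=T_xZ\cap JT_xZ$.

**Lemma 3.**

(i) *If $x\in Z$ and $gx\in Z$, then $g\in K$. The set $X^{ss}$ is open and $G$ acts properly on it. There is a smooth $K$-equivariant map $\rho:X^{ss}\to\mathfrak k$, vanishing on $Z$, with $e^{i\rho(x)}x\in Z$.*

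(ii) *Each $x\in Z$ lies in a "slice": a $G_x$-invariant complex submanifold $S$, biholomorphic to a ball, such that $G\times S\to GS$ is a holomorphic covering of an open set. It is the quotient by the action $(g,y)\mapsto(g\mu^{-1},\mu y)$ of $G_x$.*

*Proof.* (i) Write $g=ke^{i\xi}$. Then $e^{i\xi}x\in Z$, so
$$0=\langle\Phi(e^{i\xi}x)-\Phi(x),\xi\rangle=\int_0^1\langle M(e^{is\xi}x)\xi,\xi\rangle\,ds,$$
and $\xi=0$. Thus the equivariant map $G\times_KZ\to X$ is injective. It is a local diffeomorphism by the decomposition of $T_xX$. So $X^{ss}$ is open and diffeomorphic to $G\times_KZ\cong\exp(i\mathfrak k)\times Z$. This gives $\rho$. It also gives an equivariant map $X^{ss}\to G/K$, and hence properness.

(ii) Average a holomorphic chart $(X,x)\to(T_xX,0)$ with derivative the identity over the finite group $G_x\subset K$. In the new chart $G_x$ acts linearly. Let $S$ be a small ball in $\mathcal H_x$. Then $G\times S\to X$ is a local biholomorphism.

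It remains to show that, for small $S$, the relation $gy=y'$ with $y,y'\in S$ forces $g\in G_x$. Otherwise there are $g_j\notin G_x$ with $g_jy_j=y_j'$ and $y_j,y_j'\to x$. By properness we may assume $g_j\to\mu\in G_x$. The distinct points $(\mu^{-1}g_j,y_j)$ and $(1,\mu^{-1}y_j')$ have the same image and tend to $(1,x)$. This contradicts local injectivity. ∎

## 3. A mean value inequality, and uniqueness

**Lemma 4.** *Let $Q\subset X$ be compact and $K$-invariant, and let $\kappa>0$. There are $\mathcal E_0,C>0$ with the following property. If a pair on the closed unit disc has image in $Q$ and satisfies*
$$|F_A|\le\kappa(1+|d_Au|^2),\qquad\int|d_Au|^2\le\mathcal E$$
*with $0<\mathcal E\le\mathcal E_0$, then $|d_Au(0)|\le C\mathcal E^{1/4}$.*

*Proof.* First suppose $|d_Au|\le2$. Then $F_A$ is bounded, so $|a(z)|\le C|z|$ in radial gauge. Hence
$$|du-d_Au|+|\bar\partial u|\le C|z|.$$
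In particular $u$ is uniformly Lipschitz. It therefore maps a disc $B_{r_0}$ of uniform radius into one of finitely many holomorphic charts covering $Q$. For $r\le r_0$, Stokes' theorem for $uz^{-2}dz$ gives the Cauchy–Pompeiu formula
$$\partial_zu(0)=\frac1{\pi r^2}\int_{B_r}\partial_zu-\frac1\pi\int_{B_r}\frac{\partial_{\bar z}u}{z^2}.$$
Thus $|d_Au(0)|\le C(r^{-1}\mathcal E^{1/2}+r)$. Take $r=\mathcal E^{1/4}$, and choose $\mathcal E_0$ so small that the resulting bound is less than $1$.

In general, let $(1-|z|)|d_Au(z)|$ attain its maximum at $z_0$. Suppose this maximum is at least $2$. The disc about $z_0$ of radius $\lambda=1/|d_Au(z_0)|\le(1-|z_0|)/2$ then has $|d_Au|\le2/\lambda$. Rescaling it to unit size preserves the hypotheses. It gives a pair with $|d_Au|\le2$ and $|d_Au(0)|=1$, contradicting the first case.

Hence $|d_Au|\le4$ on $B_{1/2}$. Rescale this disc and apply the first case. ∎

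**Proposition 5.** *If $(A,u)$ is a finite vortex, then $u(z)\in X^{ss}$ for large $|z|$, and $\rho(u(z))\to0$ as $z\to\infty$. If $e^{i\xi}(A,u)$ is also a finite vortex, then $\xi=0$.*

*Proof.* The function $|F_A|=|\Phi(u)|$ is bounded. Lemma 4, applied to distant unit discs, shows that $|d_Au|$ is bounded. So $|\Phi(u)|$ is Lipschitz and square integrable, and therefore tends to $0$. Since the image is bounded, $u(z)$ approaches a compact subset of $Z$. This proves the first claim.

Put $u_1=e^{i\xi}u$. Lemma 3(i) gives $e^{i\rho(u_1)}e^{i\xi}e^{-i\rho(u)}\in K$ for large $|z|$, so $\xi\to0$ at infinity. By (5), $|\xi|$ is subharmonic where it is positive. The maximum principle gives $\xi=0$. ∎

This proves the uniqueness in Theorem 1(1).

## 4. Existence and smoothness

Fix a stable map $(E,u)$ and an integer $N\ge2$.

### Step 1. An approximate solution

*There is a smooth reduction over $\mathbb P(1,n)$ whose pair $(A_0,u_0)$ satisfies $V_0:=V(A_0,u_0)=O(|z|^{-N})$.*

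By Lemma 3(i), near $\infty$ there is a unique smooth reduction with $\Phi(u)=0$. Since $G/K$ is contractible, it extends from a smaller neighbourhood to all of $\mathbb P(1,n)$. For any smooth reduction,
$$V=n^{-2}|w|^{2n+2}*_wF_A+\Phi(u)$$
is smooth at $w=0$. For the reduction just chosen, $V=O(|w|^m)$ with $m\ge2$.

Given any reduction with $V=O(|w|^m)$, $m\geq2$, act by $e^{i\xi}$, where $\xi=-M(u)^{-1}V$ near $\infty$ and $\xi$ is cut off elsewhere. By (4), the new error near $\infty$ is
$$\int_0^1\bigl(-\Delta_{A_s}\xi+(M(u_s)-M(u))\xi\bigr)ds=O(|w|^{m+2n})+O(|w|^{2m}).$$
So $m$ increases, and finitely many repetitions prove the claim.

We now choose a trivialization. Compactify $\mathbb C$ to a closed disc by adding the circle $r=0$ in the coordinates $r=|z|^{-1/n}$, $\theta=\arg z$. Locally $w=re^{-i\theta/n}$, so the $K$-bundle and the pair extend smoothly to this disc. Trivialize the bundle there.

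The derivatives of $r$ and $\theta$ of order $j\ge1$ in $z,\bar z$ are $O(|z|^{-j})$. Hence $u_0$ has bounded image and bounded derivatives of all orders, and $\nabla^ja_0=O(|z|^{-1-j})$. In particular $a_0\in L^4$ and $\nabla a_0\in L^2$.

Outside a large disc $B_R$, the map $u_0$ takes values in a compact subset of $X^{ss}$. So there is $c\in(0,1]$ such that
$$M(e^{i\zeta}u_0(z))\ge c\qquad\text{for }|z|\ge R,\ \zeta\in\mathfrak k,\ |\zeta|\le1.\tag{6}$$

Write $H^j=W^{j,2}(\mathbb C)$. Recall that $H^1\subset L^p$ for $2\le p<\infty$, and that $H^2$ is a Banach algebra of continuous functions tending to $0$ at infinity. We work in the group
$$\mathcal G=\{g:\mathbb C\to G\mid g-1\in H^2\}.$$
It is a closed submanifold of the affine Hilbert space $1+H^2$, with charts $\zeta\mapsto e^\zeta g$ for small $\zeta\in H^2(\mathbb C,\mathfrak g)$.

By (2), the map $g\mapsto g(a_0)-a_0$ is smooth from $\mathcal G$ to $H^1$. Each $g\in\mathcal G$ has the form $ke^{i\xi}$ with $\xi=\frac1{2i}\log(g^*g)\in H^2$. Formulas (2)–(5) remain valid almost everywhere at this regularity, with $\dot V$ computed in $L^2_{\rm loc}$.

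### Step 2. A barrier

*There is a bounded function $b\ge0$, with $b=O(|z|^{-N})$, such that for all $g=ke^{i\xi}\in\mathcal G$,*
$$|V(g(A_0,u_0))|\le|V_0|\ \text{ a.e.}\quad\Longrightarrow\quad|\xi|\le b.\tag{7}$$

Put $q=2|V_0|+\mathbf 1_{B_R}$ and $b=(\varepsilon^2-\Delta)^{-1}q\in H^2$. Then $b$ is the convolution of $q$ with $Y(\varepsilon z)$, where $Y$ is the fundamental solution of $1-\Delta$. The kernel $Y$ is positive, square integrable and exponentially decaying. Therefore $b\ge0$, $b=O(|z|^{-N})$, and
$$\|b\|_\infty\le\varepsilon^{-1}\|Y\|_2\|q\|_2.$$
Choose $\varepsilon$ so small that $\varepsilon^2\le c$ and $\varepsilon^2\|b\|_\infty\le c$. Then $\varepsilon^2b\le c\min(b,1)\le1$, so
$$\Delta b=\varepsilon^2b-q\le c\,\mathbf 1_{|z|\ge R}\min(b,1)-2|V_0|.$$

Now assume the hypothesis of (7). In (5), apply (6) for $0\le s\le\min(1,1/|\xi|)$. On $\{\xi\ne0\}$ this gives
$$\Delta|\xi|\ge c\,\mathbf 1_{|z|\ge R}\min(|\xi|,1)-2|V_0|.$$
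So the continuous function $|\xi|-b$ is subharmonic where it is positive. It tends to $0$ at infinity, and the maximum principle proves (7).

### Step 3. Newton's equation

*For each $g\in\mathcal G$, the operator $\mathcal L_g:=\mathcal L_{g(A_0,u_0)}:H^2\to L^2$ is invertible.*

Write $(A,u)=g(A_0,u_0)$. Since $g\to1$ at infinity, (6) gives $M(u)\ge c$ outside some disc $B$. The operator $-\Delta+M(u)+\mathbf 1_B$ has a bounded, uniformly positive potential, so it is invertible from $H^2$ to $L^2$.

It differs from $\mathcal L_g$ by an operator $\eta\mapsto c_1\nabla\eta+c_0\eta$ with $c_1\in L^4$ and $c_0\in L^2$. Such an operator is compact: approximate its coefficients by test functions and use Rellich's theorem. Thus $\mathcal L_g$ is Fredholm of index zero. Finally,
$$\int\langle\mathcal L_g\eta,\eta\rangle=\|d_A\eta\|_2^2+\int\langle M(u)\eta,\eta\rangle.\tag{8}$$
An element of the kernel therefore has constant length, and so vanishes. This proves invertibility.

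The operator $\mathcal L_g$ is locally Lipschitz in $g$. Indeed, $\Delta_A$ is a continuous polynomial in $a\in a_0+H^1$, and $g\mapsto M(gu_0)\in L^\infty$ is locally Lipschitz. By Picard–Lindelöf, the equation
$$\dot g=i\eta g,\qquad\eta=-\mathcal L_g^{-1}V_0,\qquad g(0)=1\tag{9}$$
has a solution $g_t\in\mathcal G$ on a maximal interval $[0,T)$. By (3) we have $\dot V=-V_0$, so
$$V(g_t(A_0,u_0))=(1-t)V_0.\tag{10}$$

### Step 4. The solution reaches time one

Suppose $T\le1$. Write $(A,u)=g_t(A_0,u_0)$ and $\beta=d_A\eta$. All constants in this step are independent of $t<T$.

By (7) and (10), $g_t=ke^{i\xi}$ with $|\xi|\le b$. Hence $u$ stays in a fixed compact set, so $M(u)$ and $*F_A=(1-t)V_0-\Phi(u)$ are uniformly bounded. Also $b\le1$ outside a fixed disc $B\supset B_R$, so $M(u)\ge c$ there by (6).

Apply the scalar Poincaré inequality
$$\|\phi\|_2^2\le C\Bigl(\|d\phi\|_2^2+\int_{\mathbb C\setminus B}\phi^2\Bigr)$$
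to $\phi=|\eta|$. With Kato's inequality and (8), it gives $\|\eta\|_2^2+\|\beta\|_2^2\le C\|V_0\|_2\|\eta\|_2$. Since $\Delta_A\eta=V_0+M(u)\eta$, we obtain
$$\|\eta\|_2+\|\beta\|_2+\|\Delta_A\eta\|_2\le C.$$

Write $\beta=\beta_1dx+\beta_2dy$. Integration by parts gives
$$\|\nabla_A\beta\|_2^2=\|\Delta_A\eta\|_2^2+\|[*F_A,\eta]\|_2^2+2\int\langle\beta_1,[*F_A,\beta_2]\rangle.$$
This identity extends from smooth data by density, as each term is continuous in $(a,\eta)\in(a_0+H^1)\times H^2$. Its right side is bounded, so $\|\nabla_A\beta\|_2\le C$. Kato's inequality and the scalar embeddings $H^1\subset L^4$ and $W^{1,4}\subset L^\infty$ now give
$$\|\beta\|_4+\|\eta\|_\infty\le C.$$

We convert these gauge-invariant bounds into ordinary ones. Integrating $\dot a=-*\beta$ in time gives $\|a\|_4\le C$. Hence
$$\|\nabla\beta\|_2\le\|\nabla_A\beta\|_2+C\|a\|_4\|\beta\|_4\le C,$$
and integrating in time again gives $\|\nabla a\|_2\le C$. From $d\eta=\beta-[a,\eta]$ we get first $\|d\eta\|_4\le C$, and then
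$$\|\nabla d\eta\|_2\le\|\nabla\beta\|_2+C\|\nabla a\|_2\|\eta\|_\infty+C\|a\|_4\|d\eta\|_4\le C.$$

Thus $\|\eta\|_{H^2}\le C$, and (9) gives $\|\dot g\|_{H^2}\le C(1+\|g-1\|_{H^2})$. By Gronwall's inequality $\dot g$ is bounded in $H^2$, so $g_t$ converges in $\mathcal G$ as $t\to T$. This contradicts the maximality of $T$.

Therefore $T>1$. Write $g_1=ke^{i\xi}$. By (10) and (7), the pair $e^{i\xi}(A_0,u_0)$ solves the vortex equation, with $\xi\in H^2$ and $\xi=O(|z|^{-N})$.

### Step 5. Regularity

By (2), the vortex equation for $h=e^{2i\xi}$ reads
$$\bar\partial_{A_0}(h^{-1}\partial_{A_0}h)=-F_{A_0}-h^{-1/2}\Phi(h^{1/2}u_0)h^{1/2}\,dx\wedge dy.$$
This has the form $\Delta h=\mathcal Q(z,h,dh)$, where $\mathcal Q$ is a polynomial of degree two in $dh$. Its coefficients are smooth in $(z,h)$, with all derivatives bounded uniformly in $z$ on the relatively compact range of $h$.

Since $dh\in H^1\subset L^8$, the right side is bounded in $L^4$ on all unit discs. Interior estimates bound $h$ in $W^{2,4}\subset C^{1,1/2}$, uniformly over all discs of radius $1/2$. Repeated Schauder estimates then show that $h$, and hence $\xi$, is smooth with all derivatives bounded on $\mathbb C$. On unit discs, the interpolation inequality $\|\xi\|_{C^j}\le C\|\xi\|_{C^0}^{1/2}\|\xi\|_{C^{2j}}^{1/2}$ gives
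$$\nabla^j\xi=O(|z|^{-N/2})\qquad\text{for every }j.$$

Pass to a trivialization over the $w$-disc. The transition function is smooth in polar coordinates, and $\partial_w=-nw^{-n-1}\partial_z$. Each derivative in $w$ or $\bar w$ therefore costs at most a factor $C|w|^{-n-1}\le C|z|^2$. So the derivatives of $\xi$ of order $j$ in this chart are $O(|z|^{2j-N/2})$. If $N>4j$, then $\xi$ extends by zero to a $C^j$ section on $\mathbb P(1,n)$.

For $N>8$ the new reduction is thus $C^2$ on $\mathbb P(1,n)$. Its vortex has bounded image and satisfies (1), so it is finite. By Proposition 5 the reduction does not depend on $N>8$. It is therefore $C^j$ for every $j$. This proves parts (1) and (2) of Theorem 1. ∎

## 5. The bijection

By uniqueness, isomorphic stable maps give gauge equivalent vortices. So the map in Theorem 1(3) is well defined.

### Injectivity

A gauge equivalence between the vortices of $(E_1,u_1)$ and $(E_2,u_2)$ gives an isomorphism of these holomorphic objects over $\mathbb C$. In holomorphic trivializations near $w=0$, it is a holomorphic map $\gamma$ from the punctured disc to $G$ with $u_2=\gamma u_1$.

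Both $u_1(0)$ and $u_2(0)$ lie in $X^{ss}$, where $G$ acts properly. So $\gamma$ stays in a compact subset of $G$ near $0$, and it extends holomorphically by Riemann's theorem. The extension is $\mathbb Z_n$-equivariant by continuity. The two stable maps are therefore isomorphic.

### Surjectivity

Let $(A,u)$ be a finite vortex on $\mathbb C\times K$. We show that near infinity $u$ stays in $GS$ for a single slice $S$. The slice then supplies the extension.

**Projection to $Z$.** By Proposition 5, the pair
$$(A',u')=e^{i\rho(u)}(A,u)$$
is defined for large $|z|$, and $u'$ takes values in a compact $K$-invariant set $Q\subset Z$. The image of $d_{A'}u'$ is $J$-invariant and tangent to $Z$, so it lies in $\mathcal H$.

Let $\Pi$ be the orthogonal projection to $\mathcal H$. It kills directions tangent to the $G$-orbits. So whenever $u'=gv$ for smooth maps $g$ into $G$ and $v$ into $X$,
$$d_{A'}u'=\Pi(du')=\Pi(g_*dv).\tag{11}$$
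Taking $v=u$ gives $|d_{A'}u'|\le C|d_Au|$. Thus $d_{A'}u'\in L^2$.

Let $\Theta\in\Omega^1(Z,\mathfrak k)$ be the form with kernel $\mathcal H$ and $\Theta(\xi_X)=\xi$. Since $\Theta(d_{A'}u')=0$, we have $a'=-u'^*\Theta$. Hence
$$F_{A'}=u'^*\Omega,\qquad\Omega=-d\Theta+\tfrac12[\Theta\wedge\Theta].$$
Equivariance of $\Theta$ and Cartan's formula give $\iota_{\xi_X}\Omega=0$. Therefore $|F_{A'}|\le\kappa|d_{A'}u'|^2$ for some $\kappa$.

This inequality is invariant under scaling. Lemma 4, applied to the discs of radius $|z|/2$ about $z$, gives $|z|\,|d_{A'}u'(z)|\to0$. Now pull everything back by $z=w^{-n}$ and measure norms in the coordinate $w$. Then
$$m(r):=\sup_{0<|w|\le r}|w|\,|d_{A'}u'|\longrightarrow0\qquad\text{as }r\to0.$$

Give $Q/K$ the metric defined by the distance in $X$ between orbits, and let $\bar u$ be the projection of $u'$ to $Q/K$. Using a parallel trivialization along a path, we see that the length of its image under $\bar u$ is at most $\int|d_{A'}u'|\,|dw|$. For $\Lambda>1$ and the annulus $\mathcal A_r=\{r/\Lambda\le|w|\le\Lambda r\}$, this gives
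$$\operatorname{diam}\bar u(\mathcal A_r)\le(2\log\Lambda+\pi)\,m(\Lambda r).\tag{12}$$

**Lifting to a slice.** Cover $Q$ by finitely many sets $GS$, where each slice $S$ is a relatively compact ball in a larger slice. Let $\delta$ be a Lebesgue number of the induced cover of $Q/K$.

Let $U$ be an annulus or punctured disc centred at $w=0$ with $\operatorname{diam}\bar u(U)<\delta$. Then $u(U)\subset GS$ for one of these slices. The domain $U$ is an $n$-fold cover of a domain in the $z$-plane, and the group of the covering $G\times S\to GS$ has order dividing $n$. So the monodromy around $U$ is trivial, and $u$ lifts:
$$u=\gamma f,\qquad\gamma:U\to G,\quad f:U\to S.$$

Write $\gamma^{-1}(A,u)=(d+a'',f)$. This is a pair, so
$$\bar\partial f+\bigl((a'')^{0,1}\bigr)_X(f)=0.$$
The first term is tangent to $S$ and the second to the $G$-orbit, so both vanish. The action is locally free, so $a''=0$. Thus *$f$ is holomorphic, and $\gamma$ is a holomorphic frame for $\bar\partial_A$.*

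Moreover $u'=gf$ with $g=e^{i\rho(u)}\gamma$, and Lemma 3(i) gives $g\in Ke^{i\rho(f)}$. The pair $(g,f)$ therefore lies in a fixed compact subset of $\{(g,y)\in G\times\overline S:gy\in Z\}$. On that set $\Pi g_*$ is injective on the tangent spaces of the slice. By (11),
$$C_0^{-1}|\partial_wf|\le|d_{A'}u'|\le C_0|\partial_wf|.\tag{13}$$
Here $\partial_wf$ is computed in the coordinates of the ball $S$, and $C_0$ depends only on the finite collection of slices.

**Cauchy's estimate.** Fix $\Lambda=1+4C_0^2$. By (12), the lift exists on $\mathcal A_r$ for all small $r$. The Laurent series $w\,\partial_wf=\sum c_jw^j$ has no constant term, and $|c_j|r^j\le\Lambda^{-|j|}\sup_{\mathcal A_r}|w\,\partial_wf|$. Summing over $j\ne0$ and using (13) gives
$$\sup_{|w|=r}|w|\,|d_{A'}u'|\le\frac{2C_0^2}{\Lambda-1}\,m(\Lambda r)=\tfrac12m(\Lambda r).$$
Since $m$ is nondecreasing, it follows that $m(r)\le\frac12m(\Lambda r)$ for all small $r$.

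Summing (12) over the annuli $\mathcal A_{\Lambda^{-j}r}$, $j\ge0$, now gives
$$\operatorname{diam}\bar u(\{0<|w|\le\Lambda r\})\le2(2\log\Lambda+\pi)\,m(\Lambda r)<\delta$$
for small $r$. So the lift $(\gamma,f)$ exists on a whole punctured disc. The bounded holomorphic map $f$ extends over $w=0$, with $f(0)\in\overline S\subset X^{ss}$.

**The extension.** The map $u$ is invariant under $w\mapsto e^{2\pi i/n}w$. Two lifts of it differ by a constant element $\mu$ of the covering group, so
$$\gamma(e^{2\pi i/n}w)=\gamma(w)\mu^{-1},\qquad f(e^{2\pi i/n}w)=\mu f(w),\qquad\mu^n=1.$$
Take the trivial $G$-bundle over the $w$-disc, with $\mathbb Z_n$ acting through $\mu$. Glue it to $(\mathbb C\times G,\bar\partial_A)$ by the holomorphic frame $\gamma$.

This gives a holomorphic bundle $E\to\mathbb P(1,n)$, on which $u$ and $f$ form a holomorphic section that is semistable at $\infty$. The original vortex is the pair of a reduction of this stable map over $\mathbb C$. By uniqueness, it is the vortex that Theorem 1(1) assigns to it. This completes the proof of Theorem 1. ∎

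## 6. Proof of Corollary 2

(1) Apply Theorem 1 to the stable map underlying $(A,u)$. The resulting reduction differs from the given one by $g=e^{i\xi}$, with $\xi$ smooth on $\mathbb P(1,n)$. If $g'$ is another $p$-bounded solution, then $g'g^{-1}$ is $p$-bounded, and it is unitary by Proposition 5.

(2) By Theorem 1, the vortex extends to a smooth pair on some $K$-bundle $P\to\mathbb P(1,n)$. Suppose it also extends to a $p$-bounded pair on $P'$. Near $w=0$, the identification $k:P'|_{\mathbb C}\to P|_{\mathbb C}$ is bounded and satisfies
$$dk=ka'-ak\in L^p,$$
where $a$ and $a'$ are the two connection forms. Hence $k$ is of class $W^{1,p}$ across $w=0$, and in particular continuous.

Approximate $k$ near $0$ by a smooth matrix-valued map, average over $\mathbb Z_n$, and project back to $K$. This gives a smooth isomorphism $\phi:P'\to P$. So the bundle is unique, and the $p$-bounded gauge transformation $\phi^{-1}k$ makes the pair on $P'$ smooth.

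Finally, suppose that $g_1(A,u)$ and $g_2(A,u)$ are both smooth, with $g_1$ and $g_2$ $p$-bounded. Then $g_2g_1^{-1}$ is a continuous isomorphism between the two holomorphic bundles, and it is holomorphic away from $\infty$. By Riemann's theorem it is holomorphic everywhere, and hence smooth. ∎
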